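\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}

\title{Multistage Knapsack by Longest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Multistage Knapsack} problem, a knapsack is filled at each of $T$ time steps, and an object earns a bonus whenever its status is unchanged from one step to the next. Bampis, Escoffier and Teiller proved that this problem has a PTAS. Their proof, like the shorter route found later by Fairstein, Kulik, Naor and Raz, first treats a constant number of steps by guessing objects and rounding a linear program, and then extends the result to an arbitrary horizon.

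We give an elementary and self-contained proof with no linear program and no guessing of objects. The algorithm cuts the horizon into short intervals and computes a longest path for each of them. The analysis deletes the $j$-th heaviest object from every knapsack of an optimal solution, and observes that each term of the objective is affected by at most three values of $j$. The scheme is deterministic and performs $T(n+1)^{O(1/\epsilon^2)}$ arithmetic operations on an instance with $n$ objects.
\end{abstract}

\section{Introduction}

When an optimization problem is solved repeatedly on changing data, the quality of each solution has to be weighed against the cost of revising the previous one. The \emph{multistage} model of Gupta et al.~\cite{GTW} and Eisenstat et al.~\cite{EMS} puts both in a single objective. Its knapsack version is due to Bampis, Escoffier and Teiller~\cite{BET}. One may think of machines that share a daily energy budget: running a machine brings a profit, and switching it on or off forfeits a bonus.

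The main theorem of~\cite{BET} is that this problem admits a polynomial time approximation scheme (PTAS), even when the number of time steps is part of the input. The purpose of this note is to give a simpler proof of that theorem.

\subsection{Problem definition}

\begin{defn}
An instance of \textsc{Multistage Knapsack} consists of a horizon $T$, a set of objects $N=\{1,\dots,n\}$, and the following nonnegative rational numbers:
\begin{itemize}
\item a capacity $C_t$ for each time step $t\in\{1,\dots,T\}$;
\item a profit $p_{ti}$ and a weight $w_{ti}$ for each step $t$ and each object $i$;
\item a bonus $B_{ti}$ for each step $t<T$ and each object $i$.
\end{itemize}
Write $w_t(X)=\sum_{i\in X}w_{ti}$. A solution is a sequence $S=(S_1,\dots,S_T)$ of subsets of $N$ with $w_t(S_t)\le C_t$ for all $t$. Let $\Delta_t(S)$ be the set of objects that lie in both or in neither of $S_t$ and $S_{t+1}$. The goal is to maximize
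\begin{equation}\label{eq:value}
g(S)=\sum_{t=1}^{T}\sum_{i\in S_t}p_{ti}+\sum_{t=1}^{T-1}\sum_{i\in\Delta_t(S)}B_{ti}.
\end{equation}
\end{defn}

For an interval $I$ of time steps, $g_I(S)$ denotes the part of~\eqref{eq:value} earned inside $I$, namely the profits with $t\in I$ and the bonuses with $t,t+1\in I$. It depends only on $(S_t)_{t\in I}$.

\subsection{Related works}

\noindent\textbf{Multistage knapsack.}
The proof in~\cite{BET} has two stages. For constant $T$, it shows that a basic solution of the natural relaxation has at most $T^3$ fractional objects, guesses the most rewarding objects of an optimum, and rounds the relaxation on the others. It then handles arbitrary $T$ by cutting the horizon periodically and trying all offsets, in the manner of the shifting technique~\cite{Baker,HM}. The same paper gives a pseudopolynomial dynamic program for constant $T$, and rules out an FPTAS for $T=2$ unless $P=NP$.

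The simplest earlier proof that we know is the one indicated by Fairstein et al.~\cite{FKNR}. For constant $T$, they create one element for each pair formed by an object and a set of time steps. This gives a multidimensional knapsack problem with a partition matroid constraint, to which the PTAS of Grandoni and Zenklusen~\cite{GZ} applies (see also~\cite{PR} for the multiple-choice form). The reduction is short, but the scheme it invokes still has to guess elements, filter the rest, solve a linear program, bound the number of fractional variables and round them. Shifting is again a second stage.

\medskip
\noindent\textbf{Knapsack variants.}
Guessing and LP rounding are the classical approach to multidimensional knapsack~\cite{FC,CKPP}, but there are alternatives, and we borrow from them. Bienstock~\cite{Bienstock} and Pritchard~\cite[Section~4]{Pritchard} guess the \emph{heaviest} objects instead of the most profitable ones, and Pritchard repairs a rounded LP solution by deleting cheap objects among the heaviest. Dyer~\cite{Dyer}, in approximate counting, compensates for rounded weights by removing a heaviest object. Removing objects to create slack, so that a dynamic program on rounded weights can be used, is also a known strategy. It appears in~\cite{GZ}, in the LP-free scheme of Khan et al.~\cite{KSS} for a generalization of multidimensional knapsack, and in the recent scheme of Bringmann et al.~\cite{BKW}. These three works first guess a set of objects and then solve a residual instance.

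\subsection{Our contribution}

We prove the main theorem of~\cite{BET} in full: the horizon is arbitrary, and all data may vary with time. No result from the works above is used in the proof. The dynamic program over objects and the periodic cuts are adapted from~\cite{BET}, and the exchange of a heavy object for slack has the precedents just listed. Two points are, to our knowledge, new.
\begin{itemize}
\item The loads of the knapsack at each step are confined to one set of polynomial size, written down directly from the weights and the capacity. The algorithm therefore has no residual instance to solve and no solution to repair.
\item A single index $j$ selects both the objects to delete and the places to cut. One count then gives the ratio for every $T$, and no approximation scheme for constant $T$ is needed on the way.
\end{itemize}
The table compares the three proofs.

\begin{center}
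\small
\begin{tabular}{|l|l|l|}
\hline
Proof & Work done on a short interval & Analysis of the loss\\
\hline
\cite{BET} & guess, filter, solve an LP, round & LP rounding, then shifting\\
\cite{FKNR} with \cite{GZ} & reduce, guess, filter, solve an LP, round & LP rounding, then shifting\\
This note & one longest path & one count\\
\hline
\end{tabular}
\end{center}

\section{Longest path formulation}

Suppose that each step $t$ comes with a finite set $G_t\subseteq[0,C_t]$ of permitted loads, with $0\in G_t$. We insert the objects in the order $1,\dots,n$, and allow space to be wasted so that the load always stays in $G_t$.

\begin{defn}\label{def:fit}
A set $X\subseteq N$ \emph{fits at time $t$} if there are $c_0\le c_1\le\dots\le c_n$ in $G_t$ such that $c_i-c_{i-1}\ge w_{ti}$ for every $i\in X$.
\end{defn}

Such a set respects the capacity, since $w_t(X)\le c_n-c_0\le C_t$. On a short interval, we can optimize exactly over the sets that fit.

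\begin{lemma}\label{lem:path}
Let $I$ be an interval of at most $k$ steps, and let $\gamma=\max_{t\in I}|G_t|$. Among the sequences $(S_t)_{t\in I}$ in which each $S_t$ fits at time $t$, one that maximizes $g_I$ can be found with $O(nk2^k\gamma^{2k})$ operations.
\end{lemma}

\begin{proof}
Build an acyclic multigraph whose vertices are the pairs $(i,c)$ with $0\le i\le n$ and $c\in\prod_{t\in I}G_t$. For each object $i$ and each $A\subseteq I$, put an arc labelled $A$ from $(i-1,c)$ to $(i,c')$ whenever $c'\ge c$ coordinatewise and $c'_t-c_t\ge w_{ti}$ for all $t\in A$. The length of this arc is the contribution of object $i$ to $g_I$ when it is taken exactly at the steps of $A$.

A path from layer $0$ to layer $n$ with labels $A_1,\dots,A_n$ defines sets $S_t=\{i:t\in A_i\}$. Its length is $g_I(S)$, and the $t$-th coordinates of its vertices show that $S_t$ fits at time $t$. Conversely, any sets that fit, together with their loads from Definition~\ref{def:fit}, give such a path. It therefore suffices to find a longest path from layer $0$ to layer $n$, which takes linear time in an acyclic graph. There are at most $n2^k\gamma^{2k}$ candidate arcs, and each is handled with $O(k)$ operations.
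\end{proof}

\section{A polynomial time approximation scheme}

Fix $\epsilon\in(0,1)$ and let $k=\lceil 3/\epsilon\rceil$. Section~\ref{sec:loads} chooses small sets $G_t$ for which every feasible knapsack fits once any one of its $k$ heaviest objects is deleted. Section~\ref{sec:ptas} derives the PTAS.

\subsection{Bounding the number of loads}\label{sec:loads}

The idea is that deleting an object of weight $u$ frees enough room to round all the lighter weights up to multiples of $u/n$. If only a few objects are heavier, then only polynomially many loads can occur. Accordingly, we set
\begin{equation}\label{eq:grid}
G_t=[0,C_t]\cap\Bigl\{\,w_t(H)+m\,\frac{w_{th}}{n}\;:\;H\subseteq N,\ |H|<k,\ \ h\in N,\ \ m\in\{0,1,\dots,n^2\}\Bigr\}.
\end{equation}
Then $0\in G_t$ and $|G_t|\le (n+1)^{k-1}\cdot n\cdot(n^2+1)\le(n+1)^{k+2}$.

Given a step $t$ and a set $X$, we give the objects of $X$ the \emph{ranks} $1,\dots,|X|$ in order of nonincreasing weight $w_{ti}$, breaking ties by index.

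\begin{lemma}\label{lem:delete}
Let $w_t(X)\le C_t$ and $1\le j\le k$. The set obtained from $X$ by deleting its object of rank $j$, if there is one, fits at time $t$.
\end{lemma}

\begin{proof}
Let $H$ and $L$ be the sets of objects of $X$ with rank less than $j$ and greater than $j$, respectively. Let $u$ be the weight of the object of rank $j$; if there is none, then $L$ is empty and we put $u=0$. The weights in $L$ are at most $u$. Round each of them up to the nearest number in $\{0,\frac un,\frac{2u}n,\dots,u\}$, and leave the weights in $H$ unchanged.

Let $c_i$ be the total new weight of $(H\cup L)\cap\{1,\dots,i\}$. Then $0=c_0\le\dots\le c_n$, and $c_i-c_{i-1}\ge w_{ti}$ for $i\in H\cup L$. Rounding adds at most $u/n$ per object, so
\[
c_n\le w_t(H)+w_t(L)+u=w_t(X)\le C_t .
\]
Finally, each $c_i$ is the weight of a subset of $H$, where $|H|<k$, plus $mu/n$ for some integer $0\le m\le n^2$. Hence $c_i\in G_t$.
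\end{proof}

\subsection{A PTAS for an arbitrary number of time steps}\label{sec:ptas}

The algorithm tries the $k$ ways of cutting the horizon with period $k$. The deletions of Lemma~\ref{lem:delete} occur only in the analysis.

\medskip
\noindent\textbf{Algorithm \textsc{LongestPathMK}}
\begin{enumerate}
\item Let $k=\lceil 3/\epsilon\rceil$, and list the sets $G_1,\dots,G_T$ given by~\eqref{eq:grid}.
\item For $j=1,\dots,k$:
\begin{itemize}
\item Cut the horizon between $t$ and $t+1$ whenever $t\equiv j\pmod k$. This gives a partition $\mathcal I_j$ into intervals of at most $k$ steps.
\item Apply Lemma~\ref{lem:path} to each $I\in\mathcal I_j$, and concatenate the results into a solution $S^j$.
\end{itemize}
\item Return the best of $S^1,\dots,S^k$.
\end{enumerate}

\begin{theorem}\label{th:main}
\textsc{Multistage Knapsack} admits a PTAS. More precisely, \textsc{LongestPathMK} returns a solution of value at least $1-\epsilon$ times the optimum, using $T(n+1)^{O(1/\epsilon^2)}$ arithmetic operations on numbers of polynomial size.
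\end{theorem}

\begin{proof}
Each $S^j$ is feasible because its sets fit. Lemma~\ref{lem:path} is applied at most $kT$ times, with $\gamma\le(n+1)^{k+2}$, which gives the number of operations. Loads have the form~\eqref{eq:grid} and path lengths are sums of input numbers, so all numbers have polynomial size.

Let $S^*$ be an optimal solution. Obtain $R^j$ from $S^*$ by deleting, at every step $t$, the object of rank $j$ in $S^*_t$, if there is one. By Lemma~\ref{lem:delete}, each $R^j_t$ fits at time $t$. Since the bonuses across the cuts are nonnegative and $S^j$ is optimal on each interval among the sets that fit,
\begin{equation}\label{eq:compare}
g(S^j)\ \ge\ \sum_{I\in\mathcal I_j}g_I(S^j)\ \ge\ \sum_{I\in\mathcal I_j}g_I(R^j).
\end{equation}
Now consider the terms of the sum~\eqref{eq:value} for $S^*$. Say that $j\in\{1,\dots,k\}$ \emph{hits}
\begin{itemize}
\item the term $p_{ti}$ if $i$ has rank $j$ in $S^*_t$;
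\item the term $B_{ti}$ if $i$ has rank $j$ in $S^*_t$, or $i$ has rank $j$ in $S^*_{t+1}$, or $t\equiv j\pmod k$.
\end{itemize}
Every term that $j$ does not hit is still present on the right-hand side of~\eqref{eq:compare}, and any further term there is a bonus, hence nonnegative. So $g(S^j)$ is at least the sum of the terms of $g(S^*)$ not hit by $j$. Each term is nonnegative and is hit by at most three values of $j$. Therefore
\[
\max_j g(S^j)\ \ge\ \frac1k\sum_{j=1}^k g(S^j)\ \ge\ \frac{k-3}{k}\,g(S^*)\ \ge\ (1-\epsilon)\,g(S^*).\qedhere
\]
\end{proof}

\begin{remark}
The theorem also holds if profits may be negative, with $k=\lceil4/\epsilon\rceil$. Let $P$ be the sum of the positive profit terms of $g(S^*)$, and $Q$ the sum of its bonus terms. A profit term is hit at most once, so the same count gives $\sum_j g(S^j)\ge k\,g(S^*)-P-3Q$. We have $P\le g(S^*)$, because keeping in each $S^*_t$ only the objects of positive profit gives a solution of value at least $P$. We have $Q\le g(S^*)$, because the empty solution earns every bonus. Hence $\sum_j g(S^j)\ge(k-4)\,g(S^*)$.
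\end{remark}

\section{Conclusion}

The PTAS for \textsc{Multistage Knapsack} follows from the usual dynamic program, once its loads are restricted to the sets~\eqref{eq:grid}. The exponent $O(1/\epsilon^2)$ arises from following $k$ knapsacks at a time, each with $(n+1)^{O(k)}$ possible loads. We leave open whether an exponent $O(1/\epsilon)$ can be achieved.

\end{document}
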